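# Exact level statistics and fractional level repulsion for regular levels coupled to a chaotic sea with broken antiunitary symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** The random matrix model of a mixed system is solved in the unitary class. In this model Poissonian regular levels are coupled by tunnelling to a GUE block. The tunnelling widths may have any distribution and need not be small. The level spacing distribution is expressed, for all spacings, through the average of an explicit Fredholm determinant, and the number variance is reduced to a double integral. The Berry-Robnik and GUE statistics are the two limiting cases. The leading behaviour at small spacings is obtained for every distribution of widths. If the fraction of widths below $x$ scales as $x^\alpha$, the exponent of level repulsion is $\beta=\min(2\alpha,2)$, so that every value from 0 to 2 occurs. For a pure power law with $\alpha<1$ the smallest spacings come mainly from pairs of regular levels, which repel through the chaotic sea and produce an additional logarithm.

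PACS numbers: 05.45.Mt, 03.65.Xp, 02.10.Yn

Our aim is to calculate exactly how tunnelling between regular and chaotic states changes the level statistics of a system with no antiunitary symmetry. We use the customary block model [1–3],

$$H=\begin{pmatrix}H_1&V^\dagger\\ V&H_2\end{pmatrix},\qquad H_1={\rm diag}(\varepsilon_j). \tag{1}$$

The regular levels $\varepsilon_j$ form a Poisson sequence of density $\rho_1$ on $[-L,L]$, with $0<\rho_1<1$. The chaotic block $H_2$ is an $N\times N$ matrix from the Gaussian Unitary Ensemble (GUE), with level density $\rho_2=1-\rho_1$ at the band centre. The $V_{kj}$ are independent centred complex Gaussians of variance $\gamma_j/\pi\rho_2$, so that $\gamma_j$ is the golden rule half-width of the $j$th regular state. The $\gamma_j>0$ are drawn independently from an arbitrary distribution function $F$. We take the wide band limit, first $N\to\infty$ and then $L\to\infty$.

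For $V=0$ this is the model of Berry and Robnik [4], which has no level repulsion. Robnik, Dobnikar and Prosen [5] gave its Poisson-GUE spacing formula. In the cubic Aharonov-Bohm billiard they found numerically a different behaviour, $P(S)\propto S^\beta$, with $\beta$ running from 0 to 2 (see [6] for systems with antiunitary symmetry). Tunnelling corrections were later derived in two-level approximations [7–9]. Bäcker, Ketzmerick, Löck and Mertig [3] traced the fractional power law to the wide spread of tunnelling rates, and flooding was added in [10]. The mechanism studied here is that of [3], whose derivation uses $2\times2$ submatrices and the Wigner surmise, and gives an approximate power law in an intermediate range of $S$. A recent comparison of the orthogonal version of (1) with experiment still relies on numerical diagonalisation [11]. Exact two-level correlations are known for the Rosenzweig-Porter ensemble [12], but that ensemble has no separate chaotic component.

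Here we solve (1) with no expansion in the coupling. The results are *the spacing distribution for all $S$*, Eq. (6), *the number variance*, Eq. (14), and *the law of level repulsion for arbitrary $F$*, Eq. (16), with its consequences (17)–(19). They are proved for the ensemble (1). No theorem is claimed for the billiard itself.

---

Let $\mathcal N$ be the number of levels in $(-S/2,S/2]$. We write $\mathbb E$ for the full average and $\mathbb E_0$ for the average at fixed $\varepsilon_j,\gamma_j$. Brackets $\langle\cdot\rangle$ denote the average over independent widths $\gamma,\gamma'$ with distribution $F$. The interval contains $(\mathcal N-1)_+$ pairs of neighbouring levels. For a stationary spectrum of unit density the cumulative spacing distribution $W(S)$ therefore obeys

$$\int_0^SW(s)\,ds=\mathbb E(\mathcal N-1)_+=S-1+{\rm Prob}(\mathcal N=0). \tag{2}$$

Each regular level will enter only through the weight of its Breit-Wigner line inside the interval,

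$$p_j=\frac1\pi\int_{-S/2}^{S/2}\frac{\gamma_j\,dE}{(E-\varepsilon_j)^2+\gamma_j^2},\qquad c_j=\cot\pi p_j=\frac{\varepsilon_j^2+\gamma_j^2-S^2/4}{\gamma_jS}. \tag{3}$$

The sum $\Phi=\rho_2S+\sum_jp_j$ has mean $S$, so it is almost surely finite. Define

$$h(x)=e^{i\pi\rho_2Sx}\prod_j(\cos\pi p_j+ix\sin\pi p_j),\qquad K(x,y)=\frac{h(x)/h(y)-1}{2\pi i\,(x-y)}. \tag{4}$$

The entire function $h$ has its zeros at $ic_j$. The kernel $K$ acts on a contour $\mathcal C$ which runs from $-1$ to $1$ and passes below all of them. Our first result is that *the generating function of $\mathcal N$ is the Fredholm determinant*

$$\mathbb E_0\,z^{\mathcal N}=\det\bigl(1+(z-1)K\bigr), \tag{5}$$

*and hence, by (2),*

$$W(S)=1+\frac{d}{dS}\,\mathbb E\det(1-K). \tag{6}$$

Equation (5) also holds for any fixed finite set of regular levels. In the absence of regular levels $K$ is equivalent to the sine kernel.

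We begin the proof with a counting problem for unitary matrices.¹ Let $U$ be Haar distributed in $U(N)$, and let $\Theta(U)$ be the sum of its eigenphases, taken in $[0,2\pi)$. Let $A={\rm diag}(a_k)$ with $\ln a_k=2\pi ip_k$, where for the moment the $N$ numbers $p_k\in[0,1]$ are arbitrary. When any $p_k$ is raised the eigenphases of $UA$ move counterclockwise. The number of their passages through $2\pi$, starting from $A=1$, is

$$M(p)=\sum_kp_k+\frac{\Theta(U)-\Theta(UA)}{2\pi}. \tag{7}$$

Thus $M$ is nondecreasing in each $p_k$, and it grows by exactly one when a single $p_k$ goes from 0 to 1. Its mean is $\sum p_k$. Changing one $p_k$ at a time, we obtain

$$\mathbb E|M(p)-M(p')|\le\sum_k|p_k-p_k'|. \tag{8}$$

Take distinct $p_k\in(0,1)$ and $z=e^{-2\pi i\tau}$ with $0<\tau<1$. Expand $e^{i\tau\Theta}=\sum_l d_l\chi_l$ in the characters $\chi_l(A)=\det[a_k^{l_m}]/\det[a_k^m]$, labelled by integers $l_0<\dots<l_{N-1}$. Schur orthogonality gives the absolutely convergent series

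$$\mathbb E\,z^M=\prod_ka_k^{-\tau}\sum_l|d_l|^2\,\frac{\chi_l(A)}{\chi_l(1)}.$$

By Weyl's integration formula, $d_l$ is the determinant of the Fourier coefficients of $e^{i\tau\theta}$ of orders $l_m-j$, where $j=0,\dots,N-1$. Put $s_m=l_m-\tau$, $\sigma=\pi^{-2}\sin^2\pi\tau$ and $Q(s)=\prod_j(s-j)$. Then

$$|d_l|^2=\sigma^N\det\Bigl[\frac1{s_m-j}\Bigr]^2,\qquad \det\Bigl[\frac1{s_m-j}\Bigr]=\chi_l(1)\,\frac{\prod_jQ'(j)}{\prod_mQ(s_m)}.$$

The second identity combines Cauchy's determinant with Weyl's dimension formula. The sum over $l$ can now be done by the Cauchy-Binet formula:

$$\mathbb E\,z^M=\frac{\det\bigl[\sigma\sum_{s\in\mathbb Z-\tau}a_k^{\,s}R_j(s)\bigr]}{\det[a_k^j]},\qquad R_j(s)=\frac{Q'(j)}{Q(s)(s-j)}. \tag{9}$$

Write $R_j=(s-j)^{-2}+\sum_{m=0}^{N-1}b_{jm}(s-m)^{-1}$. The Fourier series of $e^{i\tau\theta}$ and its integral give

$$\sigma\sum_s\frac{a^s}{s}=\frac{z-1}{2\pi i},\qquad \sigma\sum_s\frac{a^s}{s^2}=1+\frac{z-1}{2\pi i}\ln a .$$

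The entries in the numerator of (9) are therefore the values at $a=a_k$ of

$$a^j+\frac{z-1}{2\pi i}\Bigl[a^j\ln a+\sum_mb_{jm}a^m\Bigr].$$

The bracket is the sum of the residues of $a^sR_j(s)$. Since $R_j=O(s^{-N-1})$, it vanishes to order $N$ at $\ln a=0$. Hence $-\sum_mb_{jm}a^m$ is the Taylor polynomial of $a^j\ln a$ at $a=1$.

It follows that (9) equals $\det(1+(z-1)\mathcal K)$, where $\mathcal K$ acts on polynomials $\varphi(\zeta)$ of degree less than $N$ by

$$\mathcal K\varphi=\frac1{2\pi i}(\mathcal I_A-\mathcal I_1)(\varphi\ln\zeta).$$

Here $\mathcal I_A$ is polynomial interpolation at the zeros of $\Pi_A(\zeta)=\det(\zeta-A)$, and $\mathcal I_1$ is the Taylor polynomial at 1.

Suppose first that all $p_k<1/2$, so that we may use $\ln\zeta=\int_0^\infty[(1+t)^{-1}-(\zeta+t)^{-1}]dt$. The interpolant of $\varphi/(\zeta+t)$ is $[\varphi(\zeta)-\varphi(-t)\Pi_A(\zeta)/\Pi_A(-t)]/(\zeta+t)$. Thus

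$$\mathcal K\varphi(\zeta)=\frac1{2\pi i}\int_0^\infty\Bigl[\frac{\Pi_A(\zeta)}{\Pi_A(-t)}-\frac{\Pi_1(\zeta)}{\Pi_1(-t)}\Bigr]\frac{\varphi(-t)\,dt}{\zeta+t}. \tag{10}$$

Substitute $\zeta=(x-1)/(x+1)$ and $-t=(y-1)/(y+1)$, and replace $\varphi$ by $\varphi(\zeta)/[(x+1)\Pi_1(\zeta)]$, which is a polynomial in $x$ of degree less than $N$. Then (10) becomes the kernel $K$ on $[-1,1]$, with $h$ replaced by

$$h_N(x)=\prod_{k=1}^N(\cos\pi p_k+ix\sin\pi p_k)\ \propto\ \Pi_A(\zeta)/\Pi_1(\zeta).$$

The range of this kernel consists of such polynomials, so its Fredholm determinant equals the finite one. Analytic continuation to $0<p_k<1$ pushes the contour below the zeros $ic_k$, and coinciding $p_k$ are covered by (8). This proves (5) for $M$, with $h_N$ in place of $h$.

To connect $M$ with (1), fix $n$ regular levels and write $V=T\,{\rm diag}(\gamma_j/\pi\rho_2)^{1/2}$, where $T$ is a standard complex Gaussian $N\times n$ matrix. We compare (1) with a second model. There $T$ is replaced by $T(T^\dagger T/N)^{-1/2}$, and the chaotic block is taken from the Lorentzian ensemble [15]. This means that $H_2=\Lambda X$, where $\Lambda=N/\pi\rho_2$ and $U=(1-iX)/(1+iX)$ is Haar distributed.

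The two models have the same limit. In both, additivity of inertia shows that the number of eigenvalues of $H$ below $E$ equals that of $H_2$ plus the number of negative eigenvalues of the $n\times n$ matrix

$$H_1-E-V^\dagger(H_2-E)^{-1}V. \tag{11}$$

In both, $T^\dagger(H_2-E)^{-1}T=\sum_k\eta_k\eta_k^\dagger/(\lambda_k-E)$, where the $\eta_k$ are standard Gaussian vectors, independent of each other and of the eigenvalues $\lambda_k$ of $H_2$. For either ensemble the $\lambda_k$ form a determinantal process with a Hermitian projection kernel. Its density $\rho(\lambda)$ is even and bounded uniformly in $N$, and it converges locally to the sine process of density $\rho_2$ [16].

For such a process ${\rm Var}\sum\phi(\lambda_k)\le2\int\phi^2\rho$. The terms with $|\lambda_k|>R$ thus have variance $O(1/R)$, uniformly in $N$, and their mean is $O(1/R)$ because $\rho$ is even (compare [17]). Also $T^\dagger T/N\to1$. Hence the matrices (11) at finitely many energies, together with the nearby $\lambda_k$, have the same limiting law in the two models. The limiting matrices are almost surely nonsingular, since their determinants are nonzero polynomials in any $n$ of the $\eta_k$. The level counts therefore have the same limiting joint law.

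In the second model unitary invariance allows us to take $V_{kj}=\delta_{kj}\sqrt{\Lambda\gamma_j}$. Elimination of the regular block gives $\det(X-Z(E))=0$, where $Z$ is diagonal with entries

$$Z_k(E)=\frac E\Lambda+\frac{\gamma_k}{\varepsilon_k-E},$$

and the last term is absent for $k>n$. Equivalently, $U(1+iZ)/(1-iZ)$ has the eigenvalue 1, as in scattering quantisation [18]. The phases $2\arctan Z_k$, continued through the poles, increase with $E$. Absorbing their initial values into $U$, we see that $\mathcal N$ has the law of $M$, with $2\pi p_k$ equal to the increments of these phases. For $k\le n$ the $p_k$ tend to (3). The others equal $(2/\pi)\arctan(S/2\Lambda)\sim\rho_2S/N$. Hence $h_N\to h$ locally uniformly, and (5) follows.

It remains to let $L\to\infty$. We apply (8) to finitely many intervals with a common left end and a common $U$. The levels with $|\varepsilon_j|>L$ change the joint law of the counts by at most the sum of their weights, which tends to zero. So the limiting spectrum exists. It is stationary, because the weights depend only on energy differences, and (5) passes to the limit. Its density is one, since $\mathbb E_0\mathcal N={\rm tr}\,K=\Phi$. This completes the proof of (5) and (6).

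Two properties inherited from (7) will be used below. The count $\mathcal N$ is stochastically increasing in each $p_j$ and in $\rho_2S$. Moreover, in a suitable coupling, the removal of one regular level lowers it by at most one.

We turn to the number variance, for which the Poisson average can be done explicitly. By (5) the variance at fixed regular levels is ${\rm tr}\,K-{\rm tr}\,K^2$. We calculate it first for $h=h_N$. Put

$$\ell(y)=\frac{h'(y)}{h(y)}=\sum_k\frac1{y-ic_k},\qquad r=\frac{h(x)}{h(y)}=1+(x-y)\ell(y)+(x-y)^2r_2(x,y).$$

Since $\int_{\mathcal C}dy/(y-ic_k)=2\pi ip_k$, we have

$${\rm tr}\,K^2=\frac1{4\pi^2}\int_{\mathcal C}\!\int_{\mathcal C}\frac{2-r-1/r}{(x-y)^2}\,dx\,dy=\sum_kp_k^2-\frac1{2\pi^2}\int_{\mathcal C}\!\int_{\mathcal C}r_2\,dx\,dy .$$

The function $r_2$ is a polynomial in $x$. In $y$ it is $O(y^{-2})$ and has no poles below $\mathcal C$. We may thus move $x$ to $[-1,1]$ and, with a change of sign, $y$ to the real rays $|y|>1$. The term containing $\ell$ is evaluated by

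$$\frac1{2\pi^2}\int_{-1}^1dx\int_{|y|>1}\frac{dy}{(y-x)(y-ic_k)}=p_k(1-p_k). \tag{12}$$

This is Cauchy's formula at $ic_k$ for the function $\pi^2+\ln^2\frac{1+y}{1-y}$, cut along the rays. We arrive at

$$\mathbb E_0(\mathcal N-\Phi)^2=\frac1{2\pi^2}\int_{-1}^1dx\int_{|y|>1}dy\,\frac{1-h(x)/h(y)}{(y-x)^2}. \tag{13}$$

On this domain each factor $(x-ic_k)/(y-ic_k)$ of $r$ has modulus at most one, and differs from one by at most $\pi p_k|x-y|$. Hence $|1-r|\le\min(2,\pi\Phi|x-y|)$. This bound justifies the limits $N,L\to\infty$ and averaging under the integral. It also shows that (13) is $O(1+\Phi)$.

Introduce

$$q=\sqrt{\gamma^2-S^2/4+i\gamma Sy},\quad{\rm Re}\,q>0,\qquad\omega(y)=\rho_2+\rho_1\langle\gamma/q\rangle .$$

By (3), $1/(y-ic)=i\gamma S/(\varepsilon^2+q^2)$, whose integral over $\varepsilon$ is $i\pi\gamma S/q$. The exponential formula for a Poisson process [19] then gives $\mathbb E\,r=e^{-w}$, with $w=i\pi S(y-x)\omega(y)$. To the average of (13) we add ${\rm Var}\,\Phi=\rho_1\langle\int p^2d\varepsilon\rangle$, which is an elementary integral. *The number variance is*

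$$\begin{aligned}\Sigma^2(S)={}&\frac{2\rho_1}{\pi}\Bigl\langle S\arctan\frac S{2\gamma}-\gamma\ln\Bigl(1+\frac{S^2}{4\gamma^2}\Bigr)\Bigr\rangle\\&+\frac1{2\pi^2}\int_{-1}^1dx\int_{|y|>1}dy\,\frac{1-e^{-i\pi S(y-x)\omega(y)}}{(y-x)^2}.\end{aligned} \tag{14}$$

We can now determine the level repulsion. Define

$$\begin{gathered}\xi=\frac S{2\sqrt{\gamma\gamma'}},\qquad u_t=\frac{(1-t^2)S^2}{4\gamma},\\ \Omega(u)=\rho_2+\rho_1\bigl\langle(1+u/\gamma)^{-1/2}\bigr\rangle,\qquad\psi(u)=\int_0^{\Omega(u)}(1-e^{-\pi uv})\,dv .\end{gathered} \tag{15}$$

The sign $\sim$ means that the ratio tends to one, and $\asymp$ that it stays between two positive constants. Note that $\psi(u)\asymp\min(1,u)$, and that $\psi(u)\sim\pi u/2$ as $u\to0$. *For every distribution $F$, as $S\to0$,*

$$\frac2{S^2}\int_0^SW(s)\,ds\ \sim\ D(S)\equiv\rho_1^2\Bigl\langle1-\frac{\arctan\xi}\xi\Bigr\rangle+2\rho_1\Bigl\langle\int_0^1\psi(u_t)\,dt\Bigr\rangle+\frac{\pi^2S^2}{18}. \tag{16}$$

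The first term describes two regular levels. They have no direct coupling in (1), but they repel by chaos-assisted tunnelling [1,2], with a matrix element of order $\sqrt{\gamma\gamma'}$. The second term describes a regular level meeting the rest of the spectrum, and the third is the GUE value.

Three consequences follow. As in [5], let $1+\beta$ be the slope of $\ln W$ against $\ln S$, here understood as the limit of $\ln W/\ln S$ at $S=0$. *For every $F$ and small $S$,*

$$W(S)\asymp S\Bigl\langle\min\Bigl(1,\frac{S^2}{\gamma\gamma'}\Bigr)\Bigr\rangle,\qquad\text{and}\qquad\beta=\min(2\alpha,2)\ \text{ if }\ \lim_{x\to0}\frac{\ln F(x)}{\ln x}=\alpha. \tag{17}$$

*If $\mu=\rho_1\langle1/\gamma\rangle/2\pi$ is finite, then*

$$W(S)\sim\frac{\pi^2}9\,(1+6\mu+6\mu^2)\,S^3. \tag{18}$$

*If $F(x)\sim b\,x^\alpha\ln^{\kappa-1}(1/x)$ as $x\to0$, with $0<\alpha<1$ and $\kappa>0$, then*

$$W(S)\sim\rho_1^2b^2B(\kappa,\kappa)\,\frac{\pi\alpha^2(1+\alpha)}{(1+2\alpha)\sin\pi\alpha}\;S\Bigl(\frac S2\Bigr)^{2\alpha}\Bigl(2\ln\frac1S\Bigr)^{2\kappa-1}, \tag{19}$$

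where $B$ is the beta function. A pure power law of widths, $\kappa=1$, gives $W\propto S^{1+\beta}\ln(1/S)$. The choice $\kappa=1/2$ gives a pure power $S^{1+\beta}$ for any $0<\beta<2$. In both cases the first term of (16) dominates, so a theory that couples only regular-chaotic pairs cannot give the leading behaviour.

To prove (16) we study the mean number of pairs,

$$m(S)=\tfrac12\,\mathbb E\,\mathcal N(\mathcal N-1)=\tfrac12\bigl(\Sigma^2+S^2-S\bigr).$$

We first show that $2m/S^2\sim D$ when $F$ has a density with $\gamma F'(\gamma)\to0$ as $\gamma\to0$. We then remove this assumption, and finally show that triples of levels are negligible.

Put $Y=iSy$. In the lower half of the $y$ plane, $u={\rm Re}\,Y\ge0$. Let $\gamma_u\le S/2$ be the positive root of $\gamma^2+\gamma u=S^2/4$. From $|q^2|\ge|{\rm Re}\,q^2|$ we get

$$|\gamma/q|\le|1-\gamma_u/\gamma|^{-1/2}.$$

The widths $\gamma\le\sqrt S$ therefore contribute to $\omega$ at most $\sqrt2F(\sqrt S)+O(\sup_{\gamma\le S}\gamma F')$, which tends to zero. For the other widths the term $S^2/4\gamma^2$ in $(q/\gamma)^2$ is at most $S/4$. Consequently

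$$\omega(y)=\Omega(Y)+o(1)\qquad\text{as }S\to0,\ \text{uniformly in }{\rm Im}\,y\le0. \tag{20}$$

The function $\omega$ is analytic in the two lower quadrants. By the same bound it has continuous boundary values on each side of the negative imaginary axis, and it tends to $\rho_2$ at infinity. Since ${\rm Re}\,\omega>0$, while ${\rm Im}\,\omega$ and ${\rm Im}\,Y$ have opposite signs, we have ${\rm Re}(Y\omega)\ge0$. So $e^{-w}$ is bounded in these quadrants.

Write ${\rm Var}\,\Phi=\rho_1S-\mathbb E\sum p_j(1-p_j)$ and use (12), whose integrand becomes positive when $(x,y)$ is paired with $(-x,-y)$. With $y$ integrated symmetrically, (14) takes the form

$$\Sigma^2=\rho_1S-\frac1{2\pi^2}\int_{-1}^1dx\int_{|y|>1}dy\,\frac{e^{-w}-1+w}{(y-x)^2}.$$

The integrand is regular at $y=x$, and it behaves as $i\pi\rho_2S/y$ at infinity. We close the contour in each lower quadrant. The arcs at infinity add $\rho_2S$ to $\Sigma^2$. The rays are replaced, with a change of sign, by a path $\Gamma$. It goes from $-1$ to $0$, down the left side of the negative imaginary axis, up the right side, and on to $1$, the two sides being integrated together. Taylor's formula in $\omega$ and integration over $x$ give

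$$\frac{2m}{S^2}=1-\frac12\int_\Gamma\omega^2dy+\int_\Gamma g\,dy,\qquad g=\int_0^\omega(\omega-v)\Bigl(1-e^{-\pi Yv}\,\frac{\sin\pi Sv}{\pi Sv}\Bigr)dv. \tag{21}$$

For each $\gamma$ the path $\Gamma$ passes below the branch point of $q$, and $q(\pm1)=\gamma\pm iS/2$. Hence

$$\int_\Gamma\frac\gamma q\,dy=2,\qquad\int_\Gamma Y\,\frac\gamma q\,dy=2\int_0^1u_t\,dt,\qquad\int_\Gamma\frac{\gamma\gamma'}{qq'}\,dy=\frac{2\arctan\xi}\xi. \tag{22}$$

The first two integrals follow from the substitution $q=\gamma+iSt/2$. The third follows from the primitive $(i\xi)^{-1}\ln(q/\sqrt\gamma+q'/\sqrt{\gamma'})$. The averages in $\int_\Gamma\omega^2dy$ may be taken outside, because $\langle|\gamma/q|\rangle$ is bounded on $[-1,1]$ and the jumps across the axis have a fixed sign. Thus $1-\frac12\int_\Gamma\omega^2dy$ is exactly the first term of $D$.

Consider next $\int g\,dy$ along the axis. There $Y=u>0$, and the values on the two sides are complex conjugates. On the left side

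$${\rm Im}\,\omega=\rho_1\bigl\langle\gamma\,(S^2/4-\gamma^2-\gamma u)^{-1/2};\ \gamma<\gamma_u\bigr\rangle .$$

By (20), $\partial g/\partial\omega=\psi(u)(1+o(1))+O(S^2)$ between ${\rm Re}\,\omega$ and $\omega$, uniformly in $u$. Put $\delta_t=\min(u_t,\gamma)$, so that $\delta_t\le S/2$. With the substitution $u=u_t-\gamma$, the axis contributes

$$\frac2S\int_0^\infty{\rm Im}\,g\,du=2\rho_1\Bigl\langle\int_0^1\psi(u_t-\delta_t)\,dt\Bigr\rangle(1+o(1))+o(S^2). \tag{23}$$

On the segment $[-1,1]$ we have $\omega\to1$ uniformly, and

$$g=\frac\pi6Y\omega^3+\frac{\pi^2S^2}{12}\Bigl(\frac{y^2}2+\frac16\Bigr)+o(S^2).$$

The second term integrates to $\pi^2S^2/18$. In the first we use $\omega^3=3\omega-2+o(|\omega-1|)$. Here $\gamma/q-1=O(S/\gamma)$ for $\gamma\ge S$, and $|\gamma/q|\le|y|^{-1/2}$ for $\gamma<S$. Hence $S\int_{-1}^1|\omega-1|\,dy=O(\langle\min(S,S^2/\gamma)\rangle)=O(D)$, and the error is $o(D)$. Subtracting the part along the axis from the second integral in (22), we find that the segment contributes

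$$2\rho_1\Bigl\langle\int_0^1\frac\pi2\,\delta_t\,dt\Bigr\rangle+\frac{\pi^2S^2}{18}+o(D). \tag{24}$$

The function $\psi$ is uniformly continuous, is comparable to $\min(1,u)$, and is asymptotic to $\pi u/2$ at zero. Therefore $\psi(u_t-\delta_t)+\pi\delta_t/2=\psi(u_t)(1+o(1))$, uniformly in $\gamma$ and $t$. Adding (23) and (24) proves $2m/S^2\sim D$.

For an arbitrary $F$, let $F_\pm$ be the distributions of $\theta^{\pm1}\gamma$, where $\ln\theta$ is independent of $\gamma$ and uniform on $[0,\delta]$. They satisfy the assumption above, since $\gamma F_\pm'(\gamma)\le F(e^\delta\gamma)/\delta$. The weight (3) increases with $S$, and it is unchanged by a common rescaling of $\varepsilon$, $\gamma$ and $S$. So the mean number of $p_j$ above any given value can only increase when $(F,S)$ is replaced by $(F_+,e^\delta S)$. It can only decrease for $(F_-,e^{-\delta}S)$.

The three Poisson sequences of weights can then be coupled so that they are ordered term by term. Monotonicity of $\mathcal N$ gives

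$$m_-(e^{-\delta}S)\le m(S)\le m_+(e^\delta S).$$

These replacements change $\xi$, $u_t$ and $\Omega$, and with them each term of $D$, by factors $1+O(\delta)$. Letting $S\to0$ and then $\delta\to0$ proves $2m/S^2\sim D$ for every $F$.

By (2), the difference $m-\int_0^SW$ is the mean of $\binom{(\mathcal N-1)_+}2$. Suppose that some $p_j$ exceeds $\sqrt S$. Then this quantity is bounded by the number of pairs in the spectrum with the level $j$ removed. The mean number of such $j$ is at most $\sqrt S$. By Mecke's formula [19] the remaining regular levels again form the original Poisson process. These configurations therefore contribute at most $\sqrt S\,m$.

For the other configurations we use the bound

$$\mathbb E_0\binom{(\mathcal N-1)_+}2\le C\Phi^9, \tag{25}$$

with an absolute constant $C$. When $\Phi$ is bounded away from zero it follows from (13). For small $\Phi$, (4) shows that $K(x,y)=\Phi\,k(\Phi x,\Phi y)$, with $k$ analytic and uniformly bounded in a fixed neighbourhood of the origin. A $3\times3$ determinant of $k$ is divisible by two Vandermonde factors. Hence $\mathbb E_0\binom{\mathcal N}3=O(\Phi^{3+6})$, which implies (25).

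The $i$th cumulant of $\rho_2S+\sum_{p_j\le\sqrt S}p_j$ is at most $S^{(i+1)/2}$, so its ninth moment is $O(S^5)$. Since $m$ is at least of order $S^4$, both contributions are $o(m)$. This completes the proof of (16).

Let $J(S)$ denote the average in (17). The first term of $D$ is comparable to $J$. The other two are $O(J)$, as is seen by restricting one or both widths in $J$ to a bounded range. The first part of (17) now follows from $\int_0^SW\le SW(S)\le\int_0^{2S}W$ and $J(2S)\le4J(S)$. For the exponent, $J$ is bounded below by a constant times $F(S^2)+S^2$. It is bounded above by $S^{2\nu}\langle\gamma^{-\nu}\rangle^2$, and this moment is finite for $\nu=0$ and for $0<\nu<\min(\alpha,1)$.

If $\mu$ is finite, dominated convergence gives $D\sim\pi^2S^2(\mu^2/3+\mu/3+1/18)$. This yields (18), because a regularly varying asymptotic form of $\int_0^SW$ may be differentiated when $W$ is monotone [20].

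For (19) we need the distribution function of $\gamma\gamma'$,

$$G(x)=2\int_{\gamma>\sqrt x}F(x/\gamma)\,dF(\gamma)+F(\sqrt x)^2 .$$

Integration by parts gives $\int_x^1\gamma^{-\alpha}dF\sim(\alpha b/\kappa)\ln^\kappa(1/x)$. Insert the asymptotic form of $F(x/\gamma)$ and put $\gamma=x^t$, with $0<t<1/2$. The range $\gamma>1$ and the last term are of lower order, and we obtain

$$G(x)\sim\alpha b^2B(\kappa,\kappa)\,x^\alpha\ln^{2\kappa-1}(1/x).$$

Karamata's theorem for Stieltjes transforms [20] gives $\langle(1+\gamma\gamma'/x)^{-1}\rangle\sim G(x)\,\pi\alpha/\sin\pi\alpha$. Therefore

$$\Bigl\langle1-\frac{\arctan\xi}\xi\Bigr\rangle=\int_0^1\Bigl\langle\frac{t^2\xi^2}{1+t^2\xi^2}\Bigr\rangle dt\sim\frac{\pi\alpha}{\sin\pi\alpha}\,\frac{G(S^2/4)}{1+2\alpha}.$$

The rest of $D$ is $O(F(S^2))$, which is smaller by a factor $\ln^{-\kappa}(1/S)$. Differentiation gives (19).

Finally, we examine the approach to the Berry-Robnik statistics. Replace $p_j$ by 1 if $|\varepsilon_j|<S/2$, and by 0 otherwise. By (7) and (5), $\mathcal N$ then becomes the sum of independent Poisson and GUE counts, as assumed in [4]. By (8) and an integration over $\varepsilon_j$, the total variation distance between the true law of $\mathcal N$ and the Berry-Robnik law is at most

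$$\frac{2\rho_1}\pi\Bigl\langle2S\arctan\frac\gamma S+\gamma\ln\Bigl(1+\frac{S^2}{\gamma^2}\Bigr)\Bigr\rangle. \tag{26}$$

At fixed $S$ this vanishes when the widths tend to zero in probability. In the opposite limit of large widths, $\mathbb E\sum p_j^2={\rm Var}\,\Phi\to0$. Then $h\to e^{i\pi Sx}$, and (5) gives the GUE statistics at unit density.

---

In summary, we have obtained the spacing distribution and the number variance of the ensemble (1) for arbitrary tunnelling widths, together with its law of level repulsion. The whole range $0\le\beta\le2$ observed in [5] occurs in this ensemble as a true limit at small spacings. The exponent is fixed by the distribution of the narrowest states and does not depend on $\rho_1$. It is compatible with the Berry-Robnik theory because the limits of small spacings and small widths do not commute, as (17) and (26) show. If the widths have a positive lower bound, the repulsion is ultimately quadratic, and any apparent fractional law belongs to the intermediate range described by (6).

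An application to a particular billiard needs $F$ as an input from tunnelling theory. It also needs chaotic states that extend over the whole chaotic component. According to the estimate in [5], this condition is not met at the energies computed there, so we do not claim that the exponents fitted there are due to tunnelling alone. The derivation relies on the determinantal form of the unitary characters and does not cover systems with antiunitary symmetry.

¹ The closest earlier calculation is that of Smolyarenko and Simons [13]. They expressed the statistics of level shifts under a fixed perturbation of a large Hermitian random matrix through Fredholm determinants. The counting problem treated here is a finite $N$, circular counterpart of theirs, with a kernel of a different form. The weights $|d_l|^2$ are a special case of Olshanski's $zw$-measures [14].

**References**

[1] O. Bohigas, S. Tomsovic and D. Ullmo, Phys. Rep. **223**, 43 (1993).

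[2] F. Leyvraz and D. Ullmo, J. Phys. A **29**, 2529 (1996).

[3] A. Bäcker, R. Ketzmerick, S. Löck and N. Mertig, Phys. Rev. Lett. **106**, 024101 (2011).

[4] M. V. Berry and M. Robnik, J. Phys. A **17**, 2413 (1984).

[5] M. Robnik, J. Dobnikar and T. Prosen, arXiv:chao-dyn/9711011 (1997).

[6] T. Prosen and M. Robnik, J. Phys. A **26**, 2371 (1993); **27**, 8059 (1994).

[7] V. A. Podolskiy and E. E. Narimanov, Phys. Lett. A **362**, 412 (2007).

[8] G. Vidmar, H.-J. Stöckmann, M. Robnik, U. Kuhl, R. Höhmann and S. Grossmann, J. Phys. A **40**, 13883 (2007).

[9] B. Batistić and M. Robnik, J. Phys. A **43**, 215101 (2010).

[10] T. Rudolf, N. Mertig, S. Löck and A. Bäcker, Phys. Rev. E **85**, 036213 (2012).

[11] X. Zhang, J. Che and B. Dietz, arXiv:2601.11212 (2026).

[12] T. Guhr, Phys. Rev. Lett. **76**, 2258 (1996); H. Kunz and B. Shapiro, Phys. Rev. E **58**, 400 (1998).

[13] I. E. Smolyarenko and B. D. Simons, arXiv:cond-mat/0207456 (2002); arXiv:cond-mat/0303475 (2003).

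[14] G. Olshanski, J. Funct. Anal. **205**, 464 (2003).

[15] P. W. Brouwer, Phys. Rev. B **51**, 16878 (1995).

[16] M. L. Mehta, *Random Matrices*, 3rd ed., Elsevier (2004).

[17] M. Aizenman and S. Warzel, Probab. Theory Relat. Fields **163**, 61 (2015).

[18] E. B. Bogomolny, Nonlinearity **5**, 805 (1992); E. Doron and U. Smilansky, Nonlinearity **5**, 1055 (1992).

[19] G. Last and M. Penrose, *Lectures on the Poisson Process*, Cambridge University Press (2017).

[20] N. H. Bingham, C. M. Goldie and J. L. Teugels, *Regular Variation*, Cambridge University Press (1987), Sec. 1.7.
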